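# Invariant subspaces of the higher-dimensional nonlinear time-fractional convection-diffusion-reaction equation: classification of all spaces containing the constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $(k+1)$-dimensional anisotropic time-fractional convection-diffusion-reaction equation, we find all finite-dimensional invariant subspaces that contain the constants, for every $k$. The coefficients are arbitrary smooth functions, subject only to the diffusion being nonlinear in each direction. No ansatz is imposed on the subspace. Three families occur: spaces of quadratic polynomials governed by Jordan algebras, plane-wave spaces of dimension at most three, and seven spaces in two variables of dimension at most six. Necessary and sufficient conditions on the coefficients are given in each case. The last family yields Mittag-Leffler solutions of initial and boundary value problems that are not plane waves.

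## 1 Introduction

Time-fractional equations describe transport with memory. Their exact solutions are hard to find, because fractional derivatives do not obey the usual chain and Leibniz rules. The invariant subspace method of Galaktionov and Svirshchevskii [2] uses only the linearity of the time derivative. It therefore applies to fractional equations, as Gazizov and Kasatkin showed [3].

We consider the convection-diffusion-reaction (CDR) equation

$$
\partial_t^\alpha u=\mathbf F[u]\equiv\sum_{r=1}^k\partial_r\big(F_r(u)\partial_r u\big)+\sum_{r=1}^kK_r(u)\partial_ru+R(u),\qquad \alpha\in(0,2], \tag{1.1}
$$

where $\partial_t^\alpha$ is the Caputo derivative, $\partial_r=\partial/\partial x_r$, and $F_r,K_r,R\in C^\infty(\mathbb R)$.

Priyendhu, Prakash and Lakshmanan [1] studied (1.1) for $k=3$ with the plane-wave variable $z=\lambda\cdot x$. This gives a one-dimensional CDR equation with coefficients

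$$
F=\sum_r\lambda_r^2F_r,\qquad K=\sum_r\lambda_rK_r,\qquad R. \tag{1.2}
$$

They sought invariant solution spaces of $\phi^{(n)}+p_{n-1}(z)\phi^{(n-1)}+\dots+p_0(z)\phi=0$, where $n\le5$ by the maximal dimension theorem [2]. They treated $n=2$ with $p_0p_1=0$ and tabulated examples for $n=1,3,4$. Lists in one space dimension were also given by Ji and Qu [4] and Prakash [5]. In higher dimensions, Zhu and Qu [6] and Prakash and coauthors [7–9] searched among products and sums of one-variable spaces. These works do not determine which spaces exist in several variables when no form is prescribed.

Our aim is to settle this question for spaces containing the constants, which in the setting of [1] is the branch $p_0=0$. We assume only:

**(H)** For every $\lambda\neq0$, the function $F$ in (1.2) is not constant.

This assumption cannot be dropped. If some $F$ is constant and $K_r=R=0$, the polynomials in $z$ of any bounded degree form an invariant space.

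The classification is Theorem 3.1. It replaces the bound $5$ for plane-wave spaces by the sharp bound $3$. It also shows that a non-polynomial space depends on at most two variables, however large $k$ is.

Several ingredients are known. The quadratic polynomials and the plane-wave spaces appear as examples in [1,2]. Mendes and Radeschi [11] related quadratic forms closed under $\nabla f\cdot\nabla g$ to Jordan algebras. The logarithmic-polar substitution in Section 3 is of the kind used for $\alpha=1$ by Cherniha, Serov and Prystavka [10] to remove convection and reaction terms. Iterated gradients come from the Bakry–Émery calculus [12]. The main new result is that the list is exhaustive.

The paper is arranged as follows. Section 2 reduces the problem to one quadratic operator and proves a rigidity theorem for it. Section 3 gives the classification, and Section 4 derives exact solutions. Section 5 treats time delays and some spaces without constants. Section 6 contains concluding remarks.

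## 2 Invariant subspace method associated with the $(k+1)$-dimensional equation

Let $V$ be a finite-dimensional real space of smooth functions on a domain in $\mathbb R^k$. We write $\langle\cdots\rangle$ for linear span, and $V^m$ for the span of products of $m$ elements of $V$.

The space $V$ is *invariant* if $\mathbf F[V]\subset V$. Given a basis $\phi_i$, the substitution $u=\sum C_i(t)\phi_i(x)$ then reduces (1.1) to a system of fractional ODEs.

For $w\in\mathbb R$ put
$$\mathcal L_w=\sum_rF_r(w)\partial_r^2+\sum_rK_r(w)\partial_r+R'(w),$$
and let $\mathcal L^{(j)}_w$ be its $j$-th derivative in $w$.

**Lemma 2.1.** *If $V$ is invariant and contains the constant $w$, then*

$$
\mathcal L_w^{(j-1)}(V^j)\subset V,\qquad j\ge1. \tag{2.1}
$$

*If $1\in V$ and (H) holds, then after rescaling the $x_r$ there is an operator $L=\Delta+b\cdot\nabla+c$, with constant $b$ and $c$, such that $L(V^2)\subset V$.*

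*Proof.* The $j$-th derivative of $\mathbf F[w+\varepsilon v]$ at $\varepsilon=0$ is $\mathcal L_w^{(j-1)}(v^j)$. Polarization gives (2.1).

The span of the vectors $(F_1'(w),\dots,F_k'(w))$ contains a strictly positive vector. Otherwise, separating it from the open positive orthant would give a nonzero vector $(\lambda_r^2)$ orthogonal to it, contrary to (H). Take the corresponding combination of the operators $\mathcal L_w'$ and rescale. ∎

**Theorem 2.2.** *Let $1\in V$ and $L(V^2)\subset V$, where $L=\Delta+b\cdot\nabla+c$. After a rotation and a dilation, with $s=x_1$ and $y=x_2$, one of the following holds.*

- *(a) $V$ consists of polynomials of degree at most $2$.*
- *(b) $V\subset\langle1,\cos s,\sin s\rangle$, or $V\subset\langle1,e^{2s},e^{-2s}\rangle$, or $V=\langle1,e^s,e^{2s}\rangle$.*
- *(c) $V=\langle1,e^{2s}\rangle\oplus e^sW_1\oplus W_2$, where $W_j\subset\langle\cos jy,\sin jy\rangle$ are not both zero. On functions of $(s,y)$, $L$ acts as $(\partial_s-4)^2+\partial_y^2$.*

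After each dilation we renormalize $L$ to have principal part $\Delta$. Put $A=L-c$. The *spectrum* of a tempered function is the support of its Fourier transform.

We use four published results.

- **(F1)** An entire function of exponential type with polynomial growth on $\mathbb R^k$ has compact spectrum. For compactly supported distributions, $\operatorname{conv}\operatorname{supp}(f*g)=\operatorname{conv}\operatorname{supp}f+\operatorname{conv}\operatorname{supp}g$ [13, Theorems 7.3.1 and 4.3.3].
- **(F2)** Suppose a matrix semigroup $e^{tA}$ preserves a closed pointed convex cone with interior. Then the largest real part of an eigenvalue of $A$ is itself an eigenvalue, with an eigenvector in the cone [14].
- **(F3)** A nonnegative solution of $\Delta g=\mu^2g$ on $\mathbb R^k$, $\mu>0$, is an integral of exponentials $e^{\omega\cdot x}$, $|\omega|=\mu$, against a positive measure [15].
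- **(F4)** A homogeneous quadratic map $T$ of a nonzero finite-dimensional real space to itself has a vector $v\ne0$ with $T(v)\in\mathbb Rv$ [16].

We also use two elementary remarks.

**(R1)** If $|\nabla\theta|$ and $A\theta$ are constant, then $\theta$ is affine, because
$$\tfrac12A|\nabla\theta|^2=|\nabla^2\theta|^2+\nabla\theta\cdot\nabla A\theta .$$
Consequently, a nonconstant analytic $f$ with $Af=-f$ and $|\nabla f|^2+f^2=a^2$ equals $a\cos(e\cdot x+\delta)$ with $|e|=1$. To see this, write $f=a\cos\theta$ locally; then $|\nabla\theta|=1$ and $A\theta=0$.

**(R2)** A nonzero nonnegative tempered function has $0$ in its spectrum. Otherwise its convolution with $\psi^2$ would vanish for a nonzero real Schwartz function $\psi$ with spectrum close to $0$. This is impossible, since $\psi^2>0$ almost everywhere.

*Proof of Theorem 2.2.*

**Step 1: extension to entire functions.** Put $D=A+c/2$. Since $1\in V$, both $A$ and $D$ preserve $V$. The identity $L(vw)=2\nabla v\cdot\nabla w+vDw+wDv$ gives

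$$
\nabla v\cdot\nabla w\equiv-\tfrac12(vDw+wDv)\pmod V. \tag{2.2}
$$

Hence $A$ preserves every $V^m$. The full contractions $\Gamma_j(v,w)=\nabla^jv\cdot\nabla^jw$ satisfy

$$
2\Gamma_{j+1}(v,w)=L\Gamma_j(v,w)-\Gamma_j(Dv,w)-\Gamma_j(v,Dw). \tag{2.3}
$$

So each $\Gamma_j$ is a bilinear map $V\times V\to V^2$, obtained from the previous one by a fixed linear map. In particular,

$$
|\nabla^2v|^2\equiv\tfrac12\big((Dv)^2+vD^2v\big)\pmod V. \tag{2.4}
$$

Fix a basis $\phi_1=1,\phi_2,\dots,\phi_n$ and declare it orthonormal. Put $N=(\sum\phi_i^2)^{1/2}\ge1$ and $S=\log N$.

By (2.3), there are constants $C,\tau$ with $|\nabla^jv|\le C\tau^jN$ for all $j$ and all unit $v\in V$. Thus every $v$ extends to an entire function of exponential type at most $\tau$. All the identities then hold on $\mathbb R^k$, and $\nabla S$ is bounded.

For a standard Gaussian vector $Z$ we have

$$
e^{tA}f(x)=\mathbb E\,f(x+tb+\sqrt{2t}\,Z),\qquad f\in V^m, \tag{2.5}
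$$

because the right side, applied to $e^{-tA}f$, has zero $t$-derivative.

**Step 2: a Hessian estimate.** We claim that

$$
|\nabla^2S|\le C_0e^{-S/4}. \tag{2.6}
$$

Fix $x$ and let $v=N(x)^{-1}\sum\phi_i(x)\phi_i$. In this step all values are taken at $x$, and the constants are independent of $x$. The element $v$ has norm one and value $N$. Every $w\perp v$ has value $0$.

For such $w$ of bounded norm, (2.2) gives
$$|\nabla w|=O(N^{1/2}),\qquad \nabla v\cdot\nabla w=-\tfrac12N\,Dw+O(N).$$
Since $|\nabla v|=O(N)$, it follows that $Dw=O(N^{1/2})$.

Write $Dv=av+w$ with $w\perp v$. Then $Dv=aN$ and $D^2v=a^2N+O(N^{1/2})$. By (2.2) and (2.4),

$$
|\nabla v|^2=-aN^2+O(N),\qquad|\nabla^2v|^2=a^2N^2+O(N^{3/2}).
$$

Differentiating (2.2) along $\nabla v$ gives

$$
\nabla^2v(\nabla v,\nabla v)=-\tfrac12\big(Dv\,|\nabla v|^2+v\,\nabla v\cdot\nabla Dv\big)+O(N^2)=a^2N^3+O(N^{5/2}).
$$

The leading terms therefore cancel in $|v\nabla^2v-\nabla v\otimes\nabla v|^2$, which is $O(N^{7/2})$. Hence $|\nabla^2\log v|=O(N^{-1/4})$.

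Finally, $N^2=v^2+\sum w_i^2$ for an orthonormal basis $w_i$ of $v^\perp$. So $\nabla^2S-\nabla^2\log v=O(N^{-1})$ at $x$, and (2.6) follows.

**Step 3: a growth alternative.** We show that one of the following holds.

- **(G1)** $N$ has polynomial growth.
- **(G2)** After a rotation, with $x=(s,x')$, we have $C^{-1}e^{\xi s}\le N\le Ce^{C|s|}$ for some $\xi>0$.

If $|\nabla S|^2\le32C_0e^{-S/4}$ everywhere, then $e^{S/8}$ is Lipschitz and (G1) holds. Otherwise choose a point $x_0$ where this inequality fails, and write $\nabla S(x_0)=pe_0$ with $p>0$, $|e_0|=1$.

Follow the ray from $x_0$ in the direction $e_0$. As long as $S$ increases at rate at least $p/2$, (2.6) bounds the variation of $\nabla S$ by
$$8C_0e^{-S(x_0)/4}/p<p/4.$$
By continuity this persists along the whole ray. So $\nabla S$ has a nonzero limit, which we rotate to $\xi e_1$. Moreover $e_0\cdot e_1>0$.

Fix $0<\epsilon<e_0\cdot e_1$ and a point $\bar x$ far along the ray. The same argument gives $S\ge\frac12\epsilon\xi|x-\bar x|$ in the cone $(x-\bar x)\cdot e_1\ge\epsilon|x-\bar x|$. Thus $\nabla^2S$ decays exponentially there. Integrating along rays and circular arcs, we find a constant $S_\infty$ such that $\sigma=S-\xi s-S_\infty$ and $\nabla\sigma$ tend to zero in the cone.

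Every line parallel to $e_1$ eventually stays in this cone, and on it $|\partial_s^2\sigma|\le Ce^{-(\xi s+\sigma)/4}$. Integrating twice from $+\infty$ and using continuity gives $|\sigma|\le1$ for $s\ge s_0$, with $s_0$ independent of the line. Since $S\ge0$ and $\nabla S$ is bounded, (G2) follows.

**Step 4: in case (G2), the elements of $V$ are exponential polynomials in $s$.** The nonnegative functions in $V^{2m}$ form a closed pointed cone with interior point $N^{2m}$. By (2.5), $e^{tA}$ preserves it. So (F2) gives a nonzero $h\ge0$ in $V^{2m}$ with $Ah=\beta h$.

Applying (2.5) to $N^{2m}\ge C^{-2m}e^{2m\xi s}$ shows that
$$\beta\ge(2m\xi)^2+2m\xi b_1 .$$
Take $m$ so large that $\beta>\tau^2$.

By (F3) applied to $e^{b\cdot x/2}h$, the function $h$ is convex. It is bounded on each hyperplane $s=\text{const}$, so it depends only on $s$. Hence
$$h=a_+e^{\nu_+s}+a_-e^{\nu_-s},\qquad \nu_+>0>\nu_-,\qquad \nu_+-\nu_->2\tau .$$

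Let $q$ be a nonzero polynomial with $q(A)V^{2m+1}=0$. For $v\in V$,

$$
0=q(A)(hv)=\sum_\pm a_\pm e^{\nu_\pm s}\,q(A+2\nu_\pm\partial_s+\beta)v .
$$

As functions of $s$, the two terms have indicator diagrams in the disjoint discs of radius $\tau$ about $\nu_\pm$. So each term vanishes.

Thus, for some $\nu\ne0$, each of the commuting operators $A$ and $A+2\nu\partial_s$ satisfies a polynomial equation on $V$. Therefore $\partial_s$ does too. It follows that $v$ is a finite sum of terms $e^{\mu s}s^jf(x')$ with $\mu\in\mathbb C$. Each $f$ is a combination of the functions $\partial_s^iv(0,x')$, so it is bounded and of exponential type.

**Step 5: the spectrum of $V$.** In both cases we can now write $v=\sum_\nu e^{\nu s}v_\nu$. The sum is over finitely many real *levels* $\nu$, and each $v_\nu$ is real with compact spectrum by (F1). In case (G1) the only level is $0$.

Define compact subsets of $\mathbb R\times\mathbb R^k$ by

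$$
\Sigma(v)=\{(\nu,\eta):\eta\in\operatorname{supp}\widehat{v_\nu}\},\qquad\Sigma=\bigcup_i\Sigma(\phi_i).
$$

Identify $v$ with the distribution $\sum_\nu\delta_\nu\otimes\widehat{v_\nu}$. Products become convolutions, and $L$ becomes multiplication by

$$
\ell(\nu,\eta)=\nu^2-|\eta|^2+b_1\nu+c+i(2\nu\eta_1+b\cdot\eta).
$$

The hypothesis $L(V^2)\subset V$ gives

$$
\Sigma(vw)\subset\Sigma\cup\{\ell=0\},\qquad v,w\in V. \tag{2.7}
$$

Let $\zeta\ne0$ be an extreme point of $\operatorname{conv}\Sigma$, and choose $v$ with $\zeta\in\Sigma(v)$. By (F1), $2\zeta\in\Sigma(v^2)$. Since $0\in\Sigma$ and $\zeta$ is extreme, $2\zeta\notin\Sigma$. Hence

$$
\ell(2\zeta)=0\quad\text{for every extreme point }\zeta\ne0. \tag{2.8}
$$

**Step 6: case (G1).** Let $\rho=\max_\Sigma|\eta|$.

*Suppose $\rho=0$.* Then $V$ consists of polynomials. Unless $V=\langle1\rangle$, comparison of degrees gives $c=0$.

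Give the coordinate along $b$ weight $2$ if $b\ne0$, and give all other coordinates weight $1$. Let $v\in V$ have the largest weighted degree $d$. By (2.5), $e^{tA}v^2(0)$ is a polynomial in $t$ of degree exactly $d$. Its derivative $e^{tA}L(v^2)(0)$ is $O(t^{d/2})$. So $d-1\le d/2$, which gives (a).

*Suppose $\rho>0$.* By (2.8), $c=4\rho^2$, and $b\cdot\eta=0$ at the points of $\Sigma$ with $|\eta|=\rho$. Dilate so that $\rho=1$.

Write $V=V_0\oplus V_1$, where $V_1$ is the generalized eigenspace of $A$ for $-1$ and $V_0$ is the sum of the others. Their spectra lie in the open unit ball (for $V_0$) and on the unit sphere (for $V_1$).

The operator $L$ is injective on functions with spectrum in $|\eta|<2$. So it is bijective on $V$, and $V_0V\subset V$. Multiplication by an element of $V_0$ then satisfies a polynomial equation, which forces $V_0=\langle1\rangle$.

Next we show that $A=-1$ on $V_1$. For $v\in V$, the function $v^2$ is an element of $V$ plus a solution of $Lh=0$. So it is a constant $M(v)$ plus a function with spectrum in $|\eta|\ge1$. By (R2), $M(v)\ne0$ when $v\ne0$.

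Take a real even Schwartz function $\psi$ with $\|\psi\|_2=1$, $\psi(0)\ne0$ and spectrum in the unit ball. Put $\psi_\epsilon(x)=\epsilon^{k/2}\psi(\epsilon x)$. For $\epsilon<1/2$,
$$\psi_\epsilon^2*v^2\equiv M(v).$$
Thus $\psi_\epsilon^2*N^2$ is constant. Since $\nabla\log N$ is bounded, $N$ is bounded, and so are the gradients of elements of $V$.

For $v\in V_1$, the symbol of $A+1$ is $O(\epsilon)$ on the spectrum of $\psi_\epsilon v$. Also $\|[A,\psi_\epsilon]v\|_2=O(\epsilon)$. Hence
$$M((A+1)v)=\|\psi_\epsilon(A+1)v\|_2^2=O(\epsilon^2),$$
and so $Av=-v$.

Now $D=1$ on $V_1$, so
$$|\nabla v|^2+v^2=\tfrac12L(v^2)=a(v)+T(v),$$
with $a(v)\in\mathbb R$ and a quadratic map $T:V_1\to V_1$. Formula (2.3) gives
$$|\nabla^2v|^2=v^2-\tfrac12T(v).$$

By (F4), choose $v\ne0$ with $T(v)=\gamma v$. By (R2), $v$ changes sign, so $v^2-\gamma v/2\ge0$ forces $\gamma=0$. By (R1), after a rotation $v$ is a multiple of $\cos(s+\delta)$.

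Let $w\in V_1$, and suppose its spectrum contains some $\eta\ne\pm e_1$. The unit spheres about $\pm e_1$ meet only at $0$, so both $\eta\pm e_1$ lie in the spectrum of $vw$. By (2.7), both have length $1$ or $2$. This contradicts
$$|\eta+e_1|^2+|\eta-e_1|^2=4.$$
Since $w$ is bounded, $w\in\langle\cos s,\sin s\rangle$. This gives (b).

**Step 7: case (G2), extreme levels and functions of one variable.** The highest level is positive. Let $\nu$ be this level, or the lowest level if that is negative.

The functions $f=e^{\nu s}v_\nu$ form an $A$-invariant space, and each satisfies $L(f^2)=0$. By the strong maximum principle, a nonzero $f$ has no zeros. So this space is one-dimensional.

Write $f=\pm e^\theta$. The equations $Af\in\mathbb Rf$ and $L(f^2)=0$ make $|\nabla\theta|$ and $A\theta$ constant. By (R1) and polynomial growth, **$v_\nu$ is constant at these extreme levels**. Dilate so that the highest level is $2$, and put $\zeta_0=(2,0)$.

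Suppose first that $\eta=0$ throughout $\Sigma$. The $v_\nu$ are then polynomials bounded in $x'$, so $V$ depends only on $s$.

If $v$ vanishes at a point to order $j\ge3$, then $L(v^2)$ vanishes to order $2j-2>j$. Iterating contradicts finite dimensionality. So elements of $V$ are determined by their 2-jets at any point, and $\dim V\le3$.

If $V=\langle1,v\rangle$, then (2.2) makes $v'^2$ a quadratic polynomial in $v$. Thus $v''$ is affine in $v$, and $V\subset\langle1,e^{2s},e^{-2s}\rangle$.

If $\dim V=3$, then $V$ is the solution space of an equation $v'''=a_2(s)v''+a_1(s)v'$. At any point, the element with $v=v'=0$ and $v''=1$ satisfies $L(v^2)=6v$. Comparing the third and then the fourth Taylor coefficients gives

$$
a_2=-\tfrac37b_1,\qquad a_1=\tfrac19a_2^2-\tfrac14c .
$$

These are constants. So $V=\langle1,s,e^{2s}\rangle$, or $V=\langle1,e^{\nu s},e^{2s}\rangle$ with $0\ne\nu<2$.

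The first space would require the quadratic $\ell(\cdot,0)$ to vanish at $0,2,4$, which is impossible. In the second, $4$ is a root, so $2+\nu$ and $2\nu$ cannot both be roots. One of them therefore belongs to $\{0,\nu,2\}$. Hence $\nu=-2$ or $\nu=1$, which gives (b).

**Step 8: case (G2) with some $\eta\ne0$ in $\Sigma$.** Let $\kappa>0$ be the maximum of $|\eta|/(2-\nu)$ on $\Sigma\setminus\{\zeta_0\}$. Let $e$ be the direction of any maximizing $\eta$.

The functional $\nu+\eta\cdot e/\kappa$ is at most $2$ on $\Sigma$. Equality holds only on the ray $\zeta_0+t(-1,\kappa e)$, $t\ge0$, which contains finitely many points of $\Sigma$. Let $\zeta'$ be the first of them after $\zeta_0$, and let $\zeta''$ be the last. By (2.8), $\ell(2\zeta_0)=\ell(2\zeta'')=0$.

Choose $v=ae^{2s}+g\in V$ with $a\ne0$, $g$ of lower levels, and $\zeta'\in\Sigma(g)$. The point $\zeta_0+\zeta'$ belongs to $\Sigma(e^{2s}g)$ but not to $\Sigma(g)+\Sigma(g)$. It therefore belongs to $\Sigma(v^2)$. The functional equals $4$ there, so (2.7) gives $\ell(\zeta_0+\zeta')=0$.

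The quadratic $t\mapsto\ell(4-t,t\kappa e)$ thus has three distinct zeros and vanishes identically. Its coefficients give

$$
\kappa=1,\qquad b_1=-8,\qquad c=16,\qquad e\cdot e_1=b\cdot e=0 .
$$

Hence $L=(\partial_s-4)^2+A'$, where $A'=\Delta_{x'}+b'\cdot\nabla_{x'}$, and $|\eta|\le2-\nu$ on $\Sigma$.

There is no negative level. Indeed, by Step 7 the lowest one would give an extreme point $(\nu,0)$, contrary to (2.8).

On $\Sigma\setminus\{\zeta_0\}$ we have $\operatorname{Re}\ell\ge12-4\nu>4=\ell(\zeta_0)$. Projecting $v$ onto the generalized eigenspace of $L|_V$ for the eigenvalue $4$ therefore gives $e^{2s}\in V$.

For any $w\in V$, the function $L(e^{2s}w)$ lies in $V$ and has no level below $2$. So it is a multiple of $e^{2s}$, which means that

$$
\big((\partial_s-2)^2+A'\big)w=(L+4\partial_s-12)w\quad\text{is constant.} \tag{2.9}
$$

Consequently $\partial_sV\subset V$, and $V=\bigoplus_\nu e^{\nu s}U_\nu$ splits by levels. Also $|\eta|=2-\nu$ on $\Sigma\setminus\{0\}$. Every nonzero $\eta$ is thus maximizing, so $\eta_1=b\cdot\eta=0$ on $\Sigma$.

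Let $0<\nu<2$ and $0\ne f\in U_\nu$. By (R2), $(2\nu,0)\in\Sigma(e^{2\nu s}f^2)$. Since $\ell(2\nu,0)\ne0$, this point lies in $\Sigma$, so $\nu=1$. Only the levels $0,1,2$ can occur.

The space $U_0$ satisfies the hypotheses of the theorem and (G1). Since $c=16$, Step 6 gives
$$U_0\subset\langle1,\cos(2e'\cdot x),\sin(2e'\cdot x)\rangle$$
for a unit vector $e'$.

Each nonzero $f\in U_1$ is a polynomial in $s$, say of degree $d$ with leading coefficient $f_d(x')$. Moreover $L(e^{2s}f^2)\in\mathbb Re^{2s}$. If $d\ge1$, this gives $(A'+4)f_d^2=0$, contrary to (R2).

So $f=f(x')$ and $(A'+4)f^2$ is constant. By (2.9), $A'f=-f$, and hence $|\nabla f|^2+f^2$ is constant. By (R1), $f$ is a plane wave of frequency one. All these waves have the same direction $\pm e$, since $U_1$ is a linear space.

If $U_1\ne0$ and $U_0\ne\langle1\rangle$, apply (2.7) to a product of their elements. It gives $|e+2e'|\in\{1,3\}$, so $e'=\pm e$. This proves (c). ∎

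## 3 Invariant subspaces associated with the CDR equation (1.1)

Write $\mathsf F=\operatorname{diag}(F_1,\dots,F_k)$ and $\mathsf K=(K_1,\dots,K_k)^T$. Let $W\subset\mathbb R^k$ be a subspace and $J$ a linear space of symmetric matrices. We use the following conditions, required at every value of $u$ and for all $p\in W$, $Q\in J$:

$$
\begin{gathered}
R''=0,\qquad \mathsf K''\cdot p=0,\qquad p^T\mathsf F'''p=0,\\
Q\mathsf K'=0,\qquad Q\mathsf F''Q=0,\qquad Q\mathsf F''p=0,\\
Q\mathsf K\in W,\qquad Q\mathsf F'Q\in J,\qquad Q\mathsf F'p\in W .
\end{gathered} \tag{3.1}
$$

Let $z=\lambda\cdot x$ and, where needed, $y=\mu\cdot x$ be independent linear forms. Let $\mathbf F_T$ be the operator induced by $\mathbf F$ on functions of $z$, or of $(z,y)$. The second type of condition is

$$
\mathbf F_T[u]=\kappa L_*(u^2)+\mathcal Mu+r_0,\qquad \kappa\ne0,\qquad\mathcal MV\subset V, \tag{3.2}
$$

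where $\kappa,r_0$ are constants and $\mathcal M$ is a linear constant-coefficient operator of order at most two.

**Theorem 3.1.** *Assume (H), and let $1\in V$ and $\dim V\ge2$. Then $V$ is invariant under $\mathbf F$ if and only if, after a translation of the origin, it appears in Table 1 and the stated conditions hold.*

**Table 1.** All invariant subspaces containing the constants. In case 2, $F$ and $K$ are given by (1.2).

| Case | Invariant subspace | Conditions |
|---|---|---|
| 1 | $\{a+p\cdot x+x^TQx:\ a\in\mathbb R,\ p\in W,\ Q\in J\}$ | (3.1) |
| 2 | $\langle1,e^z\rangle$ | $F=f_0+f_1u+f_2u^2$, $\ K=k_0+k_1u-5f_2u^2$, $\ R=r_0+r_1u-(2f_1+k_1)u^2+2f_2u^3$ |
| 3 | $\langle1,e^z,e^{2z}\rangle$ | (3.2), $L_*=(\partial_z-3)(\partial_z-4)$ |
| 4 | $\langle1,\cos z\rangle$, $\langle1,\cos z,\sin z\rangle$ | (3.2), $L_*=\partial_z^2+4$ |
| 5 | $\langle1,\cosh z\rangle$, $\langle1,\sinh z\rangle$, $\langle1,\cosh z,\sinh z\rangle$ | (3.2), $L_*=\partial_z^2-4$ |
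| 6 | $\langle1,e^{2z}\rangle\oplus e^zW_1\oplus W_2$ | (3.2), $L_*=(\partial_z-4)^2+\partial_y^2$ |

In case 6, each $W_j$ is $0$, $\langle\cos jy\rangle$ or $\langle\cos jy,\sin jy\rangle$, and $(\dim W_1,\dim W_2)\ne(0,0),(1,2)$. This gives seven spaces.

*Proof.* For necessity we use Lemma 2.1 and Theorem 2.2. The conditions of the table are unaffected by rescaling the coordinates.

*Case 1.* Let $V$ consist of polynomials of degree at most two, and let $J$ be the space of their quadratic parts. If $J=0$, the stated form is immediate.

Otherwise, the terms of degree four and three in $L(v^2)$ give $c=0$ and $Jb=0$. Then $Av$ is constant, so $|\nabla v|^2\in V$. Thus $J$ is closed under squaring, and hence under taking powers.

It follows that $J$ contains the orthogonal projection $P$ onto the sum of the ranges of its elements. Indeed, $P$ is a polynomial without constant term in $\sum Q_i^2$, where the $Q_i$ form a basis of $J$.

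Choose $v=|Px|^2+l\cdot x\in V$, and translate so that $Pl=0$. Since $|\nabla v|^2=4|Px|^2+|l|^2$, we obtain $|Px|^2\in V$. Hence $\mathcal E=Px\cdot\nabla$ preserves $V$. The operator $\frac12\mathcal E(\mathcal E-1)$ extracts the quadratic part of each element, so $V$ has the stated form.

For $v=p\cdot x+x^TQx$, relation (2.1) says that $V$ contains

$$
j(j-1)v^{j-2}\,\nabla v^T\mathsf F^{(j-1)}\nabla v+jv^{j-1}\big(2\operatorname{tr}(\mathsf F^{(j-1)}Q)+\mathsf K^{(j-1)}\cdot\nabla v\big)+R^{(j)}v^j .
$$

We examine this for $j=1,\dots,4$.

- For $j=1$ it gives $Q\mathsf K\in W$.
- For $j=2$, the highest-degree terms give $R''=0$ and $Q\mathsf K'=0$. The remaining terms give $Q\mathsf F'Q\in J$ and $Q\mathsf F'p\in W$.
- For $j=3$ and $v$ of maximal degree, the expression
$$2\nabla v^T\mathsf F''\nabla v+v\big(2\operatorname{tr}(\mathsf F''Q)+\mathsf K''\cdot p\big)$$
must be constant. If $J=0$, this gives $\mathsf K''\cdot p=0$. If $J\neq0$, take $Q=P$. The quadratic part gives
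$$8P\mathsf F''P+\big(2\operatorname{tr}(\mathsf F''P)+\mathsf K''\cdot p\big)P=0 .$$
Taking $p=0$ and the trace yields $P\mathsf F''P=0$. Then $\mathsf K''\cdot p=0$, and the linear part gives $P\mathsf F''p=0$.
- For $j=4$, only $12v^2\,p^T\mathsf F'''p$ remains, so $p^T\mathsf F'''p=0$.

This proves (3.1).

Conversely, assume (3.1) and let $u=a+p\cdot x+x^TQx$. Then

$$
\begin{aligned}
\mathbf F[u]={}&\big[2\operatorname{tr}(\mathsf F(u)Q)+p^T\mathsf F'(u)p+\mathsf K(u)\cdot p+R(u)\big]\\
&+x^T\big(4Q\mathsf F'Qx+4Q\mathsf F'p+2Q\mathsf K\big).
\end{aligned}
$$

The condition $Q\mathsf F''Q=0$ implies $\operatorname{tr}(\mathsf F''Q)=0$, so the bracket is affine in $u$. The last term has coefficients independent of $u$ and belongs to $V$.

*Case 2.* For $u=w+ae^z$,
$$\mathbf F[u]=F'(u)(u-w)^2+(F+K)(u)\,(u-w)+R(u).$$
Invariance means that this is affine in $u$ for every $w$. Equivalently, the three functions
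$$F',\qquad 2uF'+F+K,\qquad u^2F'+u(F+K)+R$$
are affine. These are the conditions in the table.

*The spaces in cases 3–6.* After a translation, Theorem 2.2(b) gives exactly the spaces in cases 2–5. Those in cases 3–5 satisfy $L_*(V^2)\subset V$ by direct calculation.

For Theorem 2.2(c), put $X=e^{-z}(\cos y,\sin y)$ and $u=e^{2z}U(X)$. Then
$$L_*(u^2)=e^{2z}\Delta_X(U^2).$$
Here $U=a+p\cdot X+X^TQX$, where $p\in W\subset\mathbb R^2$ and $Q$ lies in a space $J$ of symmetric $2\times2$ matrices containing $I$. We have

$$
\Delta_X(U^2)=4(\operatorname{tr}Q)U+2|p|^2+8p^TQX+8X^TQ^2X .
$$

Since $Q^2\in\langle I,Q\rangle$, the inclusion $L_*(V^2)\subset V$ holds exactly when $JW\subset W$. After a translation in $y$, this leaves the seven stated spaces.

*The coefficients in cases 3–6.* Sufficiency of (3.2) is now clear. For necessity, restrict $\mathcal L_w$ to functions of $z$, or of $(z,y)$. By (2.1), the symbol of $\mathcal L_w'$ vanishes at each exponent of $V^2$ that is not an exponent of $V$.

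In cases 3, 4 and 5 these exponents are $\{3,4\}$, $\{\pm2i\}$ and $\{\pm2\}$. In case 6 they include
$$(4,0),\ (3,\pm i),\ (2,\pm2i)\qquad\text{or}\qquad(4,0),\ (2,\pm2i),\ (0,\pm4i).$$
These give three points on each of the two lines forming the zero set of the symbol of $L_*$.

In every case, therefore, $\mathcal L_w'=g(w)L_*$. Cubing an element that contains an extreme exponent shows that $L_*(V^3)\not\subset V$. So (2.1) with $j=3$ gives $g'=0$, and $g\ne0$ by (H). This is (3.2) with $\kappa=g/2$, $\mathcal M=\mathcal L_0$ and $r_0=R(0)$. ∎

**Corollary 3.2.** *Under (H), an invariant space containing the constants has dimension at most $(k+1)(k+2)/2$. A plane-wave space has dimension at most $3$. A non-polynomial space has dimension at most $6$ and depends on at most two linear forms. These bounds are attained, the last one for $k\ge2$.*

The first bound is attained by all quadratic polynomials for $\mathbf F[u]=\Delta(u^2)$. The other two are attained in cases 3 and 6.

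**Note.** For isotropic diffusion and $J\ne0$, conditions (3.1) force an affine diffusivity. They also say that $J$ is a Jordan algebra of symmetric matrices with $JW\subset W$. Such algebras are direct sums of real, complex and quaternionic Hermitian matrix algebras and spin factors; see [11] for their embeddings.

## 4 Exact solutions of the equation (1.1)

Case 6 cannot be obtained from the plane-wave ansatz of [1]. Five of its seven spaces are neither products nor sums of one-variable spaces in $z$ and $y$.

**Example.** For $k\ge2$, consider

$$
\partial_t^\alpha u=\nabla\cdot\big((f_0+u)\nabla u\big)+(k_1-8u)\partial_1u+k_2\partial_2u+8u^2+r_1u+r_0 . \tag{4.1}
$$

This satisfies (3.2) with $z=x_1$, $y=x_2$ and $\kappa=\frac12$. Put

$$
u=q_0(t)+\operatorname{Re}\big(q(t)e^{2ix_2}\big)+e^{x_1}\operatorname{Re}\big(p(t)e^{ix_2}\big)+a(t)e^{2x_1}, \tag{4.2}
$$

with $q_0,a$ real and $p,q$ complex. Equation (4.1) reduces to

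$$
\begin{aligned}
\partial_t^\alpha q_0&=8q_0^2+4|q|^2+r_1q_0+r_0,\\
\partial_t^\alpha q&=(12q_0-4f_0+2ik_2+r_1)q,\\
\partial_t^\alpha p&=(8q_0+k_1+ik_2+r_1)p+4q\bar p,\\
\partial_t^\alpha a&=(4q_0+4f_0+2k_1+r_1)a+|p|^2 .
\end{aligned}
$$

Take $q=0$, and let $q_0$ be a real root of $8q_0^2+r_1q_0+r_0=0$, assuming one exists. Put
$$\gamma_1=8q_0+k_1+ik_2+r_1,\qquad \gamma_2=4q_0+4f_0+2k_1+r_1 .$$
The solution formula for linear Caputo equations [17] gives, for all $t\ge0$,

$$
\begin{aligned}
p(t)&=p_0E_{\alpha,1}(\gamma_1t^\alpha)+p_1tE_{\alpha,2}(\gamma_1t^\alpha),\\
a(t)&=a_0E_{\alpha,1}(\gamma_2t^\alpha)+a_1tE_{\alpha,2}(\gamma_2t^\alpha)+\int_0^t(t-\sigma)^{\alpha-1}E_{\alpha,\alpha}\big(\gamma_2(t-\sigma)^\alpha\big)|p(\sigma)|^2\,d\sigma .
\end{aligned}
$$

Here $E_{\alpha,\beta}$ is the Mittag-Leffler function, and $p_1=a_1=0$ when $\alpha\le1$.

On the slab $0\le x_1\le l$, the function (4.2) solves the problem with initial value
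$$u|_{t=0}=q_0+e^{x_1}\operatorname{Re}(p_0e^{ix_2})+a_0e^{2x_1}.$$
For $\alpha>1$ it also has
$$u_t|_{t=0}=e^{x_1}\operatorname{Re}(p_1e^{ix_2})+a_1e^{2x_1}.$$
Its Dirichlet data at $x_1=d\in\{0,l\}$ are
$$q_0+e^{d}\operatorname{Re}(p(t)e^{ix_2})+a(t)e^{2d}.$$
Unlike the data in [1], these vary along the boundary.

## 5 Extension to linear time delays and to spaces without constants

Add terms $\sum_i\kappa_iu(x,t-\tau_i)$ to (1.1). If the delayed values lie in $V$, so do these terms. The delay equation therefore has the same invariant spaces, and Theorem 3.1 applies unchanged.

The hypothesis $1\in V$ can also be removed for two classes of equations.

**Corollary 5.1.** *Let $V$ be any invariant space containing a nonconstant function.*

1. *If (H) holds and $R(0)\ne0$, then $V$ appears in Table 1.*
2. *Suppose the numbers $F_r'(0)$ are nonzero and have one sign. Suppose also that $(F_r(0),K_r(0))=\theta\,(F_r'(0),K_r'(0))$ for all $r$, with a common $\theta\ne0$. Then $V+\langle1\rangle$ is one of the spaces in Table 1.*

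*Proof.* In the first case, $R(0)=\mathbf F[0]\in V$.

In the second, put $L=\mathcal L_0'$. By (2.1), $L(V^2)\subset V$ and $\mathcal L_0V\subset V$. Since $\mathcal L_0-\theta L$ is a constant, also $LV\subset V$. Thus $V+\langle1\rangle$ is invariant under $u\mapsto L(u^2)$, which has the form (1.1) and satisfies (H). ∎

The second part covers every isotropic reaction-diffusion equation whose diffusivity and its derivative are both nonzero at $u=0$.

## 6 Discussion and concluding remarks

Under (H), Table 1 gives all invariant subspaces of (1.1) that contain the constants. The result holds for every $k$ and does not depend on $\alpha$, so it includes the classical parabolic and hyperbolic equations. Within this class, the plane-wave reduction of [1] misses exactly the multivariable polynomial spaces and the seven spaces of case 6.

Spaces without constants are not classified here beyond Corollary 5.1, and they can behave differently. For $\mathbf F[u]=\Delta(u^2)$, the space $\langle x_1^2,x_1^{1/2}\rangle$ is invariant on $x_1>0$. So is the line spanned by any solution of $\Delta(\phi^2)=\phi$. A full classification of such spaces would have to include the solutions of this nonlinear elliptic equation.
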